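\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sharp enumeration of Haar graphical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan, Spiga and Xia showed that, among the Haar graphs of a nonabelian group of order $n$, the proportion that are not Haar graphical representations (HGRs) is at most $2^{-n^{1/2-o(1)}}$. We find the optimal bound. The proportion is at most $(4+o(1))2^{-n/8}$, with equality exactly when the centre has index $4$. We also obtain the optimal bounds for abelian groups and for the Babai--Godsil conjecture on Cayley digraphs. These proofs do not use the Classification of Finite Simple Groups. Using the Classification, we further prove that a random Haar graph of a nonabelian group is an HGR with high probability as soon as the expected valencies of the graph and of its bipartite complement are at least $\log_2^{10}n$.

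\textit{Key words:} Haar graph; Cayley graph; orbital partition; asymptotic enumeration

\textit{MSC2020:} 20B25, 05E18, 05C30, 05C80
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group of order $n$ and let $S\subseteq G$. The \emph{Haar graph} $\HH(G,S)$, introduced in~\cite{HMP}, is the bipartite graph with parts $G_+=\{g_+\mid g\in G\}$ and $G_-=\{g_-\mid g\in G\}$ in which $g_+$ is joined to $h_-$ when $hg^{-1}\in S$. Right multiplication embeds $G$ in its automorphism group, and $\HH(G,S)$ is a \emph{Haar graphical representation} (HGR) if there are no other automorphisms. An abelian group has no HGR, because $\iota\colon g_\pm\mapsto(g^{-1})_\mp$ is then always an automorphism. Morris and Spiga~\cite{MS2024} showed that all but $22$ nonabelian groups have one.

Put $G_0=G$ if $G$ is nonabelian, and $G_0=G\rtimes\langle\iota\rangle$ if $G$ is abelian. Let
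\[
\Ex(G)=|\{S\subseteq G\mid\Aut(\HH(G,S))\neq G_0\}|.
\]
For nonabelian $G$, the problem of counting HGRs~\cite[Problem~1.1]{GSX} is the problem of estimating $\Ex(G)$. The main theorem of~\cite{GSX} gives the following bound.

\begin{theorem}[Gan--Spiga--Xia]\label{thm:GSX}
For each $\varepsilon>0$ and all sufficiently large $n$, we have $\Ex(G)\leq2^{n-n^{1/2-\varepsilon}}$.
\end{theorem}

Our first result replaces this with the optimal bound. Throughout, $\log$ is to base $2$, implied constants are absolute unless otherwise indicated, and
\[
\eta(n)=4\big\lceil\sqrt{n\ln n}\,\big\rceil\lceil3\log(4n)\rceil\log(2n)=O(\sqrt n\log^{5/2}n).
\]
Let $\nu(G)$ be the number of pairs $(H,z)$ such that $H$ is a subgroup of index $2$ in $G$ and $z$ is an involution in $H\cap\ZZ(G)$.

\begin{theorem}\label{thm:main}
Let $G$ be a group of order $n\geq3$.
\begin{enumerate}[{\rm(a)}]
\item If $G$ is nonabelian, then
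\[
\Ex(G)=\begin{cases}
4\cdot2^{7n/8}+O\big(2^{5n/6+\log^2n+\log n}\big)&\text{if }|G:\ZZ(G)|=4,\\
O\big(2^{5n/6+\log^2n+\log n}\big)&\text{otherwise.}
\end{cases}
\]
\item If $G$ is abelian, then $\Ex(G)=2\nu(G)\cdot2^{3n/4}+O\big(2^{2n/3+\eta(n)}\big)$.
\end{enumerate}
\end{theorem}

Thus the proportion of non-HGRs of a nonabelian group is at most $(4+o(1))2^{-n/8}$, and the groups $Q_8\times C_{n/8}$ attain this for every $n$ divisible by $8$. The constant $5/6$ is also best possible, as the inverse-closed subsets of $\Sym(3)\times C_2^d$ show. In part~(b), the main term is nonzero exactly when $4$ divides $n$. Moreover, $2\nu(G)\leq(n-1)(n-2)$, with equality for elementary abelian $2$-groups. The optimal bound on the proportion for abelian groups is therefore $(1+o(1))n^22^{-n/4}$.

For the remaining groups we do not find the leading term of $\Ex(G)$, but we do find that of its logarithm. Let $W$ be the group of permutations of $G_+\cup G_-$ that preserve the partition $\{G_+,G_-\}$. Let $\kappa^*(G)$ be the largest number of orbits on the pairs $\{g_+,h_-\}$ of a group $M$ with $G_0<M\leq W$.

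\begin{theorem}\label{thm:every}
For every group $G$ of order $n\geq3$,
\[
n/2\leq\kappa^*(G)\leq\log\Ex(G)\leq\kappa^*(G)+\eta(n).
\]
\end{theorem}

The unlabelled count in~\cite[Theorem~1.3]{GSX} improves accordingly.

\begin{theorem}\label{thm:unlabelled}
Among the isomorphism classes of Haar graphs of a group $G$ of order $n\geq3$, the proportion whose automorphism group is larger than $G_0$ is at most $2^{-n/8+O(\log^2n)}$ if $G$ is nonabelian, and at most $2^{-n/4+O(\log^2n)}$ if $G$ is abelian.
\end{theorem}

We turn to Cayley digraphs, where these questions originate. The digraph $\Cay(G,S)$ has vertex set $G$ and arcs $(g,sg)$ with $g\in G$ and $s\in S$. It is a \emph{DRR} if its automorphism group is $G$, and a \emph{GRR} if in addition $S=S^{-1}$. The conjecture of Babai and Godsil~\cite{BG} that almost all Cayley digraphs are DRRs was proved by Morris and Spiga~\cite{MS2021}, and its undirected version by Xia and Zheng~\cite{XZ}. In these papers, as in the refinement~\cite[Corollary~1.5]{GSX}, the saving in the exponent is less than $\sqrt n$.

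\begin{corollary}\label{cor:Cayley}
Let $G$ be a group of order $n\geq3$.
\begin{enumerate}[{\rm(a)}]
\item The number of $S\subseteq G$ such that $\Cay(G,S)$ is not a DRR is $\nu(G)\cdot2^{3n/4}+O\big(2^{2n/3+\eta(n)}\big)$.
\item If $G$ is neither abelian of exponent greater than $2$ nor generalised dicyclic, then the proportion of inverse-closed $S\subseteq G$ such that $\Cay(G,S)$ is not a GRR is at most $2^{-n/96+\eta(n)}$.
\end{enumerate}
\end{corollary}

More generally, an $m\times m$ matrix $\mathcal S=(S_{i,j})$ of subsets of $G$ defines the \emph{$m$-Cayley digraph} $\Cay(G,\mathcal S)$ on $G\times\{1,\dots,m\}$, with arcs $((g,i),(sg,j))$ for $g\in G$ and $s\in S_{i,j}$. The matrix is \emph{inverse-closed} if $S_{j,i}=S_{i,j}^{-1}$ for all $i,j$, and \emph{skew} if also every $S_{i,i}$ is empty. In each case of the next theorem, the bound obtained in~\cite{GSX} is $m^2/\sqrt n$.

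\begin{theorem}\label{thm:mCayley}
Fix $m\geq2$, and choose $\mathcal S$ uniformly among all matrices, or among the inverse-closed matrices, or (if $m\geq3$) among the skew matrices. Then $\Aut(\Cay(G,\mathcal S))\neq G$ with probability at most $2^{-n/4+O_m(\sqrt n\log^{5/2}n)}$.
\end{theorem}

The results so far concern graphs of density about $1/2$. Our last theorem covers almost the whole range of densities, and determines the probability of failure up to a constant factor in the exponent.

\begin{theorem}\label{thm:sparse}
There are constants $c>0$ and $n_0$ with the following property. Let $G$ be a group of order $n\geq n_0$, and let $S$ contain each element of $G$ independently with probability $p$. If $k:=n\min\{p,1-p\}\geq\log^{10}n$, then
\[
4^{-k}\leq\Pr\big[\Aut(\HH(G,S))\neq G_0\big]\leq e^{-ck}.
\]
Moreover, $\Cay(G,S)$ is a DRR with probability at least $1-e^{-ck}$.
\end{theorem}

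The exponent $10$ cannot be replaced by a number less than $1$, since a Haar graph of $\Sym(3)\times C_2^d$ with valency at most $d$ is disconnected. We do not know whether $k\geq C\log n$ suffices for some constant $C$.

The proofs in~\cite{MS2021,GSX} count minimal overgroups of $G$, and treat the large ones through the O'Nan--Scott theorem and the Classification of Finite Simple Groups (CFSG). We count only the orbital partitions of the overgroups. Su and Xia~\cite{SX} recently counted orbital partitions of minimally transitive groups, using the CFSG, to prove that almost all vertex-transitive graphs and digraphs are Cayley. Their main theorem concerns the existence of a regular subgroup, whereas ours concern the full automorphism group. Our count rests on a different observation: an orbital partition can be recovered from the restrictions of $O(\log n)$ random elements to one fixed set of $O(\sqrt{n\log n})$ points. As a result, Theorems~\ref{thm:main}--\ref{thm:unlabelled}, Corollary~\ref{cor:Cayley}(a) and Theorem~\ref{thm:mCayley} have elementary proofs. In particular, the Babai--Godsil conjecture does not need the CFSG.

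Section~\ref{sec:prelim} fixes notation and lists the results we quote. Orbital partitions are counted in Section~\ref{sec:count}, and those with the most cells are classified in Section~\ref{sec:cells}. Theorems~\ref{thm:main}--\ref{thm:unlabelled} follow in Section~\ref{sec:main}, and Corollary~\ref{cor:Cayley} and Theorem~\ref{thm:mCayley} in Section~\ref{sec:Cayley}. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}.

\section{Preliminaries}\label{sec:prelim}

Groups act on the right, and $G$ always denotes a group of order $n\geq3$. A group of order $x$ and all its subgroups can be generated by $\lfloor\log x\rfloor$ elements. Hence it has at most $2^{\log^2x}$ subgroups and at most $2^{\log^2x}$ automorphisms.

\subsection{Haar graphs, labels and cells}

Let $W^+=\Sym(G_+)\times\Sym(G_-)$, a subgroup of index $2$ in $W$. For a Haar graph $\Gamma$ of $G$, put $\Aut^+(\Gamma)=\Aut(\Gamma)\cap W^+$.

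\begin{lemma}\label{lem:connected}
If $\Aut^+(\Gamma)=G$, then $\Gamma$ is connected, and so $\Aut(\Gamma)\leq W$. Consequently, $\Aut(\Gamma)=G_0$ if and only if $\Aut(\Gamma)\cap W=G_0$. For abelian $G$, this is also equivalent to $\Aut^+(\Gamma)=G$.
\end{lemma}

\begin{proof}
If $\Gamma$ has valency at most $1$, then $|\Aut^+(\Gamma)|\geq n!>n$. Otherwise each component has at least two vertices in $G_+$, so it is stabilised by some $g\in G\setminus\{1\}$. If $\Gamma$ is disconnected, then applying $g$ to that component alone gives an element of $\Aut^+(\Gamma)\setminus G$. This proves the first assertion. The others follow because $G_0\cap W^+=G$ and $|W:W^+|=2$.
\end{proof}

\begin{definition}\label{def:cells}
The \emph{label} of the pair $\{g_+,h_-\}$ is $hg^{-1}$. The pairs with a given label form a regular $G$-orbit. For $G\leq M\leq W$, let $\PP(M)$ be the partition of $G$ in which two labels lie in the same \emph{cell} when their pairs lie in the same $M$-orbit. Let $\kappa(M)$ be the number of cells.
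\end{definition}

Thus $M\leq\Aut(\HH(G,S))$ if and only if $S$ is a union of cells of $\PP(M)$, and there are exactly $2^{\kappa(M)}$ such sets $S$. If $M\leq W^+$, then the cells correspond to the orbits of the stabiliser $M_{1_+}$ on $G_-$.

\subsection{Quoted results}

The following theorem is used only for Corollary~\ref{cor:Cayley}(b).

\begin{theorem}[{\cite[Theorem~1.9]{Spiga}}]\label{thm:Spiga}
Suppose that $G$ is neither abelian of exponent greater than $2$ nor generalised dicyclic, and let $G<M\leq\Sym(G)$. Then the proportion of inverse-closed $S\subseteq G$ with $M\leq\Aut(\Cay(G,S))$ is at most $2^{-n/96}$.
\end{theorem}

The remaining results are used only in Section~\ref{sec:sparse}, where we also use Chernoff's inequality and the fact that finite simple groups are $2$-generated.

\begin{theorem}\label{thm:quoted}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
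\item {\rm(Pyber~\cite{Pyber})} There are $2^{O(\log^3x)}$ isomorphism classes of groups of order at most $x$.
\item {\rm(Mar\'oti~\cite[Theorem~1.1]{Maroti})} A nonabelian simple primitive group of degree $d$ is an alternating group, a Mathieu group, or of order less than $d^{1+\log d}$.
\item {\rm(Landau~\cite{Landau})} The largest order of an element of $\Sym(a)$ is $e^{(1+o(1))\sqrt{a\ln a}}$.
\item {\rm(Tropp~\cite[Theorem~1.6]{Tropp})} Let $Z_i$ be independent real random $n\times n$ matrices with mean zero and operator norm at most $1$. Suppose that $\sum\mathbb E Z_iZ_i^{\mathsf T}$ and $\sum\mathbb E Z_i^{\mathsf T}Z_i$ have norm at most $v$. Then, for $t>0$,
\[
\Pr\Big[\big\|\textstyle\sum Z_i\big\|\geq t\Big]\leq2n\exp\Big(-\dfrac{t^2/2}{v+t/3}\Big).
\]
\end{enumerate}
\end{theorem}

\section{Counting orbital partitions}\label{sec:count}

That logarithmically many random elements suffice to find the orbits of a group is a familiar idea in computational group theory (compare~\cite{BCFLS}). In the next lemma, each random element is evaluated at only one point of each $G$-orbit.

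\begin{lemma}\label{lem:sample}
Let a finite group $M$ act on a finite set $E$. Suppose that $G\leq M$ is semiregular on $E$, with orbit representatives $e_1,\dots,e_r$, where $r\geq2$. Put $t=\lceil3\log r\rceil$. Then there exist $f_1,\dots,f_t\in M$ with the following property. Form a graph on $\{1,\dots,r\}$ by joining $i$ to $j$ whenever $e_i^{f_s}\in e_j^G$ for some $s$. Then $i$ and $j$ lie in the same component if and only if $e_i^M=e_j^M$.
\end{lemma}

\begin{proof}
Put $i$ and $j$ in the same class if $e_i^M=e_j^M$. Every edge lies within a class. If $f\in M$ is uniformly random, then $e_i^f$ is uniform on $e_i^M$. All $G$-orbits have the same size, so the index $j$ with $e_i^f\in e_j^G$ is uniform on the class of $i$.

Choose $f_1,f_2,\dots$ independently and uniformly. Let $x_s$ be the number of components minus the number of classes once the edges given by $f_1,\dots,f_s$ have been added. In each class, all but at most one of the components occupy at most half of the class. So at least $x_s$ components have this property, and each of them acquires an outgoing edge from $f_{s+1}$ with probability at least $1/2$. If $y$ components acquire an outgoing edge, then the number of components falls by at least $y/2$. Hence $\mathbb Ex_{s+1}\leq\frac34\mathbb Ex_s$. As $(3/4)^3<1/2$, we obtain $\mathbb Ex_t\leq r(3/4)^t<1$. So $x_t=0$ for some choice of $f_1,\dots,f_t$.
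\end{proof}

We combine this with a standard covering argument.

\begin{lemma}\label{lem:cover}
For each nonempty $Y\subseteq G$ there exists $X\subseteq G$ with $|X|\leq\lceil(n/|Y|)\ln n\rceil$ and $YX^{-1}=XY^{-1}=G$.
\end{lemma}

\begin{proof}
Let $X$ consist of $a=\lceil(n/|Y|)\ln n\rceil$ independent uniform elements. A given $g\in G$ lies outside $YX^{-1}$ when $gX\cap Y=\emptyset$, which has probability $(1-|Y|/n)^a<1/n$. So $YX^{-1}=G$ for some $X$, and taking inverses gives $XY^{-1}=G$.
\end{proof}

The \emph{orbital partition} of a permutation group on $\Omega$ is the set of its orbits on $\Omega\times\Omega$.

\begin{proposition}\label{prop:count}
Let $G$ act on $\Omega=G\times\{1,\dots,m\}$ by right multiplication. The groups $M$ with $G\leq M\leq\Sym(\Omega)$ have at most $(mn)^{2amt}$ distinct orbital partitions, where $a=\lceil\sqrt{n\ln n}\,\rceil$ and $t=\lceil3\log(m^2n)\rceil$. This number is at most $2^{\eta(n)}$ if $m\leq2$. In particular, there are at most $2^{\eta(n)}$ partitions $\PP(M)$ with $G\leq M\leq W$.
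\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover}, we can fix $X,Y\subseteq G$ of size at most $a$ with $YX^{-1}=G$. Let $\Omega_0=(X\cup Y)\times\{1,\dots,m\}$. The $G$-orbit of $((x,i),(y,j))$ is determined by $(i,j,yx^{-1})$. So each of the $m^2n$ orbits of $G$ on $\Omega\times\Omega$ has a representative in $\Omega_0\times\Omega_0$. Fix such representatives, independently of $M$.

Given $M$, apply Lemma~\ref{lem:sample} with $E=\Omega\times\Omega$. The graph in that lemma determines the orbital partition of $M$, and it depends only on the restrictions of $f_1,\dots,f_t$ to $\Omega_0$. There are at most $(mn)^{2am}$ possibilities for each restriction. Finally, if $G\leq M\leq W$, then the orbital partition of $M$ determines $\PP(M)$.
\end{proof}

\section{Overgroups with many cells}\label{sec:cells}

\begin{definition}\label{def:types}
Let $z$ be a central involution of $G$, and let $D\subseteq G$ satisfy $Dz=D$. Let $\PP(z,D)$ be the partition of $G$ into the pairs $\{g,gz\}$ with $g\in D$ and the singletons outside $D$. We say that it has
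\begin{itemize}
\item \emph{type~I} if $D$ is a coset of a subgroup of index $2$ containing $z$;
\item \emph{type~II} if $|G:\ZZ(G)|=4$, $G'=\langle z\rangle$ and $D$ is a coset of $\ZZ(G)$.
\end{itemize}
\end{definition}

There are $2\nu(G)$ partitions of type~I, each with $3n/4$ cells. If $|G:\ZZ(G)|=4$, then $G/\ZZ(G)\cong C_2^2$ and commutation is an alternating bilinear map on this quotient, so $G'$ is central of order $2$. In that case there are four partitions of type~II, each with $7n/8$ cells.

\subsection{Overgroups fixing the parts}

The bound $\kappa(M)\leq3n/4$ contained in the next proposition goes back to Babai (see~\cite{MS2021,GSX}). We need the case of equality and the gap below it.

\begin{proposition}\label{prop:fix}
Let $G<M\leq W^+$.
\begin{enumerate}[{\rm(a)}]
\item At most $n/2$ cells of $\PP(M)$ are singletons.
\item Either $\kappa(M)\leq2n/3$, or $\PP(M)$ has type~I.
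\end{enumerate}
Conversely, every partition of type~I is $\PP(M)$ for some such $M$.
\end{proposition}

\begin{proof}
Let $K=M_{1_+}\neq1$ and $H=\NN_G(K)$. All vertex stabilisers in $M$ have order $|K|$, so $K$ fixes a vertex $v$ if and only if $K=M_v$. If $K$ fixes no vertex of $G_-$, then there are no singleton cells and $\kappa(M)\leq n/2$.

Suppose that $K$ fixes $y_-$. Then $M_{g_+}=M_{(yg)_-}=K^g$ for all $g\in G$, so the fixed set of $K$ is $H_+\cup(yH)_-$. As $K\neq1$, we have $H\neq G$. This proves~(a), and gives
\[
\kappa(M)\leq|H|+(n-|H|)/2.
\]
The right side is at most $2n/3$ unless $|G:H|=2$.

Assume that $|G:H|=2$. Take $x\in G\setminus H$ and put $D=G\setminus yH$. The fixed sets of $K$ and $K^x$ are complementary, so $K\cap K^x=1$. Each vertex of $D_-$ has stabiliser $K^x$, so $K$ is semiregular on $D_-$. Therefore $\kappa(M)=n/2+n/(2|K|)$, which is at most $2n/3$ unless $|K|=2$.

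Assume finally that $K=\langle f\rangle$ has order $2$. Then $G$ is normal in $M$, and $f$ induces on $G$ an automorphism $\alpha$ with $\CC_G(\alpha)=H$ and
\begin{equation}\label{eq:f}
(g_+)^f=(g^\alpha)_+,\qquad\big((yg)_-\big)^f=(yg^\alpha)_-\qquad(g\in G).
\end{equation}
Write $x^\alpha=xz$, where $1\neq z\in H$. From $\alpha^2=1$ we get $z^2=1$. For $h\in H$ we have $h^x=(h^x)^\alpha=h^{xz}$, so $z$ centralises $H$. Also $x^2=(x^2)^\alpha=xzxz$, so $z$ commutes with $x$. Hence $z$ is central, and $g^\alpha=gz$ for all $g\notin H$. By~\eqref{eq:f}, $\PP(M)=\PP(z,D)$.

Conversely, let $\PP(z,D)$ have type~I, with $D$ a coset of $H$, and choose $y\notin D$. The map $\alpha$ that fixes $H$ pointwise and multiplies the other elements by $z$ is an automorphism of $G$. Then~\eqref{eq:f} defines an involution $f$ normalising $G$, and $\PP(G\langle f\rangle)=\PP(z,D)$.
\end{proof}

\subsection{Overgroups exchanging the parts}

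The following lemma belongs to the classical theory of automorphisms inverting many elements~\cite{LM}. We include a proof of the form we need.

\begin{lemma}\label{lem:anti}
Let $G$ be nonabelian. A map $\theta\colon G\to G$ is an anti-automorphism fixing more than $2n/3$ elements if and only if $|G:\ZZ(G)|=4$ and there is a coset $D_0\neq\ZZ(G)$ of $\ZZ(G)$ such that
\[
\theta(g)=gz\ \text{ for }g\in D_0,\qquad\theta(g)=g\ \text{ for }g\notin D_0,
\]
where $G'=\langle z\rangle$.
\end{lemma}

\begin{proof}
Let $\theta$ be an anti-automorphism of an arbitrary finite group $F$, with fixed set $I$. For $x,y\in I$ we have $xy\in I$ if and only if $xy=yx$. Thus
\begin{equation}\label{eq:centraliser}
|\CC_F(x)|\geq|I\cap x^{-1}I|\geq2|I|-|F|\qquad(x\in I).
\end{equation}
If $|I|>3|F|/4$, then $I$ generates $F$ and is central by~\eqref{eq:centraliser}. In that case $F$ is abelian, $I$ is a subgroup, and so $I=F$.

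Now take $F=G$ and suppose that $|I|>2n/3$. Since $I$ generates $G$, it contains noncommuting elements $x$ and $y$. By~\eqref{eq:centraliser}, $\CC_G(x)$ has index $2$. With $J=I\setminus\CC_G(x)$, the sets $J$ and $xJ$ are disjoint subsets of $G\setminus\CC_G(x)$, so $|J|\leq n/4$. Hence $\theta$ fixes more than $5n/12$ elements of the $\theta$-invariant subgroup $\CC_G(x)$, which has order $n/2$. By the first paragraph, $\CC_G(x)$ is abelian and contained in $I$. The same holds for $\CC_G(y)$. It follows that $\ZZ(G)=\CC_G(x)\cap\CC_G(y)$ has index $4$. The elements outside $\CC_G(x)\cup\CC_G(y)$ form the coset $D_0=\ZZ(G)xy$, and $\theta(cxy)=yxc=cxyz$ for $c\in\ZZ(G)$.

For the converse, let $q$ be the indicator function of $D_0$, so that $\theta(g)=gz^{q(g)}$. The sum $q(g)+q(h)+q(gh)$ is odd exactly when $g$ and $h$ lie in distinct nontrivial cosets of $\ZZ(G)$, that is, exactly when $gh=hgz$. Hence $\theta(gh)=\theta(h)\theta(g)$. Clearly $\theta$ is a bijection with $3n/4$ fixed points.
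\end{proof}

\begin{proposition}\label{prop:swap}
Let $G$ be nonabelian. There are at most $2^{\log^2n+\log n}$ groups $M$ with $G<M\leq W$ and $M\cap W^+=G$. For each of them, either $\kappa(M)\leq5n/6$, or $\PP(M)$ has type~II. Conversely, every partition of type~II is $\PP(M)$ for some such $M$.
\end{proposition}

\begin{proof}
Such a group $M$ is regular on the vertices and contains $G$ with index $2$. Let $\tau\in M$ map $1_+$ to $1_-$. Put $a=\tau^2\in G$, and let $\alpha$ be the automorphism of $G$ induced by $\tau$. Then
\[
(g_+)^\tau=(g^\alpha)_-\quad\text{and}\quad(g_-)^\tau=(ag^\alpha)_+\qquad(g\in G).
\]
So $M$ is determined by $(\alpha,a)$, which gives the count.

Applying $\tau$ to $\{1_+,g_-\}$ shows that $\tau$ permutes the labels by $\sigma(g)=(ag^\alpha)^{-1}$. We have $\sigma^2=1$, and the cells of $\PP(M)$ are the cycles of $\sigma$. Suppose that $\kappa(M)>5n/6$. Then $\sigma$ has more than $2n/3$ fixed points. If $y$ is one of them, then $\sigma(yg)=y\theta(g)$, where $\theta(g)=y^{-1}(g^\alpha)^{-1}y$. This $\theta$ is an anti-automorphism with as many fixed points as $\sigma$. By Lemma~\ref{lem:anti}, $\PP(M)=\PP(z,yD_0)$ has type~II.

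Conversely, let $\PP(z,D)$ have type~II. Choose $y\notin D$, and let $\theta$ be the map of Lemma~\ref{lem:anti} with $D_0=y^{-1}D$. Then $g^\beta=\theta(g)^{-1}$ defines an automorphism $\beta$ with $\beta^2=1$. The involution $\tau$ that exchanges $g_+$ and $(yg^\beta)_-$ for each $g\in G$ normalises $G$, and it sends the label $yg$ to $y\theta(g)$. Hence $\PP(G\langle\tau\rangle)=\PP(z,D)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:every} and~\ref{thm:unlabelled}}\label{sec:main}

We say that $S$ \emph{respects} a partition of $G$ if it is a union of its cells. We first treat $\Aut^+$, for abelian and nonabelian groups alike.

\begin{proposition}\label{prop:plus}
The number of $S\subseteq G$ with $\Aut^+(\HH(G,S))\neq G$ is
\[
2\nu(G)\cdot2^{3n/4}+O\big(2^{2n/3+\eta(n)}\big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fix}, every set respecting a partition of type~I is counted. Any other set $S$ that is counted respects $\PP(M)$ for $M=\Aut^+(\HH(G,S))$, and $\kappa(M)\leq2n/3$. By Proposition~\ref{prop:count}, there are at most $2^{2n/3+\eta(n)}$ sets of the latter kind.

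Each of the $2\nu(G)\leq n^2$ partitions of type~I is respected by $2^{3n/4}$ sets. Let $\PP(M_1)$ and $\PP(M_2)$ be two distinct ones, with $M_1,M_2\leq W^+$. Then $\PP(\langle M_1,M_2\rangle)$ is strictly coarser than both, so it has at most $2n/3$ cells by Proposition~\ref{prop:fix}. Hence at most $2^{2n/3}$ sets respect both partitions. By inclusion--exclusion, $2\nu(G)\cdot2^{3n/4}+O(n^42^{2n/3})$ sets respect a partition of type~I.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Part~(b) follows from Lemma~\ref{lem:connected} and Proposition~\ref{prop:plus}.

Let $G$ be nonabelian. Partitions of type~II exist only when $|G:\ZZ(G)|=4$. In that case each of the four is respected by $2^{7n/8}$ sets, and any two of them by $2^{3n/4}$ sets. So $4\cdot2^{7n/8}+O(2^{3n/4})$ sets respect one of them, and none of these sets gives an HGR, by Proposition~\ref{prop:swap}.

Now suppose that $\Gamma=\HH(G,S)$ is not an HGR and that $S$ respects no partition of type~II. By Proposition~\ref{prop:plus}, there are $O(2^{5n/6})$ such sets with $\Aut^+(\Gamma)\neq G$. If $\Aut^+(\Gamma)=G$, then by Lemma~\ref{lem:connected} the group $M=\Aut(\Gamma)$ is as in Proposition~\ref{prop:swap}, and $\kappa(M)\leq5n/6$. This leaves at most $2^{5n/6+\log^2n+\log n}$ possibilities for $S$.
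\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:every}$]
By Lemma~\ref{lem:connected}, $\Ex(G)$ is the number of sets that respect $\PP(M)$ for some $M$ with $G_0<M\leq W$. So Proposition~\ref{prop:count} gives $2^{\kappa^*(G)}\leq\Ex(G)\leq2^{\kappa^*(G)+\eta(n)}$.

For the first inequality of the theorem, note that $G_0$ fixes every label. The permutation exchanging $g_+$ and $g_-$ for all $g\in G$ inverts every label. Unless $G$ has exponent $2$, it lies outside $G_0$, and together with $G_0$ it generates a group with at least $n/2$ cells. If $G$ has exponent $2$, then it has a partition $\PP(M)$ of type~I, and $\langle M,G_0\rangle$ has $3n/4$ cells.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:unlabelled}$]
Consider two Haar graphs of $G$ with automorphism group $G_0$. Both are connected, and for both $\Aut^+$ equals $G$. So any isomorphism between them lies in $\NN_W(G)$. An element of $\NN_W(G)$ is determined by the images of $1_+$ and $1_-$ and the automorphism it induces on $G$, whence $|\NN_W(G)|\leq2n^22^{\log^2n}$. Therefore there are at least $(2^n-\Ex(G))/(2n^22^{\log^2n})$ isomorphism classes of Haar graphs of $G$. At most $\Ex(G)$ classes have a larger automorphism group, and Theorem~\ref{thm:main} completes the proof.
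\end{proof}

\section{Cayley and $m$-Cayley (di)graphs}\label{sec:Cayley}

\begin{proof}[Proof of Corollary~$\ref{cor:Cayley}$]
Letting $\Aut(\Cay(G,S))$ act in the same way on $G_+$ and $G_-$ embeds it as a subgroup $M$ of $\Aut^+(\HH(G,S))$, and $\{1\}$ is a cell of $\PP(M)$. If $M\neq G$, then by Proposition~\ref{prop:fix} either $\kappa(M)\leq2n/3$, or $\PP(M)$ is one of the $\nu(G)$ partitions $\PP(z,G\setminus H)$ of type~I with $H$ a subgroup. Conversely, if $S$ respects $\PP(z,G\setminus H)$, then the map $\alpha$ in~\eqref{eq:f} is a nontrivial automorphism of $\Cay(G,S)$ fixing $1$. The count in Proposition~\ref{prop:plus}, restricted to these $\nu(G)$ partitions, gives~(a).

Whether a group preserves a given graph depends only on its orbital partition. So~(b) follows from Theorem~\ref{thm:Spiga} and Proposition~\ref{prop:count} with $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:mCayley}$]
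Write $G_i=G\times\{i\}$. A \emph{link} is a $G$-orbit on ordered pairs of vertices in the first model, and on unordered pairs (loops included) in the other two. The random (di)graph contains each link independently with probability $1/2$, except that links inside a set $G_i$ never occur in the skew model. By Proposition~\ref{prop:count}, it suffices to show that an overgroup $M$ of $G$ which preserves the random (di)graph with probability greater than $2^{-n/4}$ must equal $G$.

The orbits of $M$ divide the links into classes. Call a link \emph{rigid} if it is alone in its class. Let $R$ be a set of nonrigid links, each of which occurs with probability $1/2$. A class with $j\geq1$ members in $R$ is wholly present or wholly absent with probability at most $\min\{1/2,2^{1-j}\}\leq2^{-j/2}$. These events are independent for distinct classes, so $|R|<n/2$.

It follows that, for all $i\neq j$, more than half of the $n$ links from $G_i$ to $G_j$ are rigid. These rigid links form an $M$-invariant bipartite graph on $G_i\cup G_j$. It is connected, since any two vertices in the same part have a common neighbour. Hence $M$ preserves $\{G_i,G_j\}$. If $m\geq3$, this forces $M$ to stabilise every $G_i$. If $m=2$, then $M$ cannot exchange $G_1$ and $G_2$, for otherwise the links inside $G_1$, of which there are at least $n/2$, would all be nonrigid. So $M$ stabilises every $G_i$ in this case too. By Proposition~\ref{prop:fix}(a), $M$ induces just $G$ on each $G_1\cup G_j$. Thus the stabiliser in $M$ of a vertex of $G_1$ is trivial, and $M=G$.
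\end{proof}

\section{Sparse Haar graphs}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. Replacing $S$ by its complement does not change $\Aut(\HH(G,S))\cap W$. So by Lemma~\ref{lem:connected} we may assume that $p\leq1/2$. Throughout this section $n$ is sufficiently large, $L=\log n$ and $k=pn\geq L^{10}$.

Proposition~\ref{prop:count} is too weak when $k$ is below $\sqrt n$. We shall show that, for a typical $S$, extra automorphisms yield a normal subgroup with at most $100k$ orbits on one of the parts and with a small action on each orbit. We then apply Lemma~\ref{lem:sample}, sampling orbits in place of vertices.

\subsection{Typical sets}

Let $B_S$ be the biadjacency matrix of $\HH(G,S)$, and let $J$ be the all-ones matrix.

\begin{definition}\label{def:typical}
A set $S\subseteq G$ is \emph{typical} if it has the following properties.
\begin{enumerate}[(T1)]
\item Every coset of a proper subgroup contains fewer than $0.6k$ elements of $S$.
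\item For every subgroup $K$ of index at least $100k$, at least $0.6k$ right cosets of $K$, and at least $0.6k$ left cosets of $K$, contain exactly one element of $S$.
\item $|S\setminus Sg|\geq k/10$ and $|S\setminus gS|\geq k/10$ for all $g\in G\setminus\{1\}$.
\item $\|B_S-pJ\|\leq k/20$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
The random set $S$ is typical with probability $1-e^{-\Omega(k)}$.
\end{lemma}

\begin{proof}
The quantity in (T1) is binomial with mean at most $k/2$. Those in (T2) are binomial with mean
\[
k(1-p)^{|K|-1}\geq k(1-p|K|)\geq0.99k.
\]
For (T3), the permutation $x\mapsto xg^{-1}$ of $G$ has no fixed point, so there are at least $n/3$ disjoint pairs $(x,xg^{-1})$. Independently, each has $x\in S$ and $xg^{-1}\notin S$ with probability at least $p/2$. So $|S\setminus Sg|$ dominates a binomial variable with mean at least $k/6$, and the same holds for $|S\setminus gS|$. By Chernoff's inequality, each of these $2^{O(L^2)}$ conditions fails with probability $e^{-\Omega(k)}$.

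Property (T4) is a form of the Alon--Roichman theorem~\cite{AR}. We have $B_S-pJ=\sum_{g\in G}(\xi_g-p)B_{\{g\}}$, where the $\xi_g$ are independent indicator variables and the $B_{\{g\}}$ are permutation matrices. Apply Theorem~\ref{thm:quoted}(d) with $v=k$ and $t=k/20$.
\end{proof}

The next lemma follows Babai's method~\cite{Babai} of bounding alternating sections through eigenvalues and element orders. The averaging step is due to Babai and Seress~\cite{BS}.

\begin{lemma}\label{lem:sections}
Let $S$ be typical, and let $T$ be a simple section of $A=\Aut^+(\HH(G,S))$. Then $\log|T|=O(L^2\log L)$.
\end{lemma}

\begin{proof}
Let $1\neq f\in A$, and let $X\subseteq G_+$ and $Y\subseteq G_-$ be the sets of vertices moved by $f$. If $v$ is moved, then so is every neighbour of $v$ that is not adjacent to $v^f$. By (T3), $v$ has at least $k/10$ such neighbours. Hence $X$ and $Y$ are nonempty, and by (T4) the number $e(X,Y)$ of edges between them satisfies
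\[
\frac k{10}\sqrt{|X||Y|}\leq e(X,Y)\leq p|X||Y|+\frac k{20}\sqrt{|X||Y|}.
\]
Thus $\sqrt{|X||Y|}\geq n/20$. So every nonidentity element of $A$ moves at least $1/20$ of the $2n$ vertices.

Write the order of $f$ as $|f|=\prod q_i$, where the $q_i>1$ are powers of distinct primes $p_i$. The vertices moved by $f^{|f|/p_i}$ are those whose $f$-cycle has length divisible by $q_i$. For each vertex, the product of the $q_i$ dividing its cycle length is at most $n$. Taking logarithms and averaging over the vertices gives $\frac1{20}\sum\log q_i\leq L$, that is, $|f|\leq n^{20}$. If $T=\Alt(a)$, then Theorem~\ref{thm:quoted}(c) now gives $a=O(L^2)$, and the conclusion follows.

In general, write $T=A_1/A_2$ with $A_1\leq A$. Fixing the vertices one at a time gives a chain of subgroups from $A_1$ to $1$ with all indices at most $n$. Its image in $T$ shows that $T$ has a proper subgroup of index at most $n$. So either $T$ is cyclic of order at most $n$, or $T$ is nonabelian and primitive of degree at most $n$. By Theorem~\ref{thm:quoted}(b), $\log|T|=O(L^2)$ unless $T$ is alternating.
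\end{proof}

\subsection{A normal subgroup with few orbits}

For a group $N$ stabilising a set $\Delta$, we write $N^\Delta$ for the group induced on $\Delta$.

\begin{proposition}\label{prop:normal}
Let $S$ be typical, and suppose that $A=\Aut^+(\HH(G,S))\neq G$. Then $A$ has a normal subgroup $N$ that is not semiregular and satisfies the following.
\begin{enumerate}[{\rm(a)}]
\item $N$ has at most $100k$ orbits on at least one of $G_+$ and $G_-$.
\item $\log|N^\Delta|=O(L^3\log L)$ for every $N$-orbit $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $A$ is not semiregular. Choose $N$ minimal among the normal subgroups of $A$ that are not semiregular.

(a) The $N$-orbits are permuted by $G$, so they are the sets $(Hg)_+$ and $(Kg)_-$ for some subgroups $H$ and $K$ of $G$. Suppose that both subgroups have index greater than $100k$. The group $N_{1_+}$ preserves $S_-$ and each $(Kg)_-$. So it fixes $s_-$ whenever $S\cap Ks=\{s\}$. Likewise $N_{1_-}$ fixes $(s^{-1})_+$ whenever $S\cap sH=\{s\}$. Stabilisers in $N$ of vertices in the same part are conjugate under $G$, so (T2) gives $|N_{1_+}|\leq|N_{1_-}|\leq|N_{1_+}|$. Consequently,
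\[
N_{1_+}=N_{s_-}=(N_{1_-})^s
\]
for at least $0.6k$ elements $s\in S$. These elements lie in a single right coset of $\NN_G(N_{1_-})$, so $\NN_G(N_{1_-})=G$ by (T1). Then all vertices have the same stabiliser in $N$. This stabiliser is trivial, contrary to the choice of $N$.

(b) Let $N/C$ be a chief factor of $A$. By the minimality of $N$, the group $C$ is semiregular, so $|C|\leq n$. Write $N/C=N_1/C\times\dots\times N_\ell/C$, where each $N_i/C$ is isomorphic to the same simple group $T$. Each $N_i$ is normal in $N$.

Start with $R=C$. While $R$ is intransitive on $\Delta$, some $N_i$ moves an $R$-orbit in $\Delta$, and we replace $R$ by $RN_i$. The orbits on $\Delta$ of a normal subgroup of $N$ have equal size, so each step at least doubles this size. After at most $L$ steps, $R$ is transitive on $\Delta$. Then $|R|\leq n|T|^L$, and $R$ has generators $x_1,\dots,x_d$ with $d\leq3L$.

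Let $Q$ be the product of $C$ and the unused $N_i$. Then $N=RQ$ and $[R,Q]\leq C$. Fix $v\in\Delta$. Suppose that $q,q'\in Q$ satisfy $v^q=v^{q'}$ and $[x_i,q]=[x_i,q']$ for all $i$. Then $q'q^{-1}$ centralises $R$ and fixes $v$, so it is trivial on $\Delta=v^R$. Therefore $|Q^\Delta|\leq n|C|^d\leq n^{3L+1}$. It follows that $|N^\Delta|\leq n^{3L+2}|T|^L$, and Lemma~\ref{lem:sections} applies.
\end{proof}

In the next proof, small permutation groups are counted through their abstract isomorphism types, as in~\cite{MS2021,GSX}.

\begin{proposition}\label{prop:count2}
Let $b\geq L$ and $m\geq1$. Consider the subgroups $N\leq W^+$ that are normalised by $G$, have at most $m$ orbits on at least one part, and satisfy $|N^\Delta|\leq2^b$ for every $N$-orbit $\Delta$. They give rise to $2^{O(b^3+bL\sqrt{mL})}$ distinct partitions $\PP(NG)$.
\end{proposition}

\begin{proof}
As before, the $N$-orbits are the sets $(Hg)_+$ and $(Kg)_-$, and there are at most $2^{2L^2}$ choices for $(H,K)$. Let $E_+$ be the group induced by $NH$ on $H_+$. It has order at most $2^{2b}$ and contains $H$ as a regular subgroup. Since the points $h_+$ correspond to the cosets $(E_+)_{1_+}h$, the permutation group $E_+$ is determined by an abstract group of order at most $2^{2b}$, an embedding of $H$ in it, and a subgroup to serve as the stabiliser of $1_+$. By Theorem~\ref{thm:quoted}(a), the number of choices is at most
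\[
2^{O(b^3)}\cdot2^{2bL}\cdot2^{4b^2}=2^{O(b^3)}.
\]
The same holds for the group $E_-$ induced by $NK$ on $K_-$. Fix $H$, $K$, $E_+$ and $E_-$.

Put $a=\lceil\sqrt{m\ln n}\,\rceil$. Suppose that $|G:K|\leq m$, and let $Y$ be a union of $\min\{a,|G:K|\}$ right cosets of $K$. Either $Y=G$ or $|Y|\geq an/m$. In both cases there is a set $X$ with $|X|\leq a$ and $YX^{-1}=G$: take $X=\{1\}$ in the first, and use Lemma~\ref{lem:cover} in the second. If instead $|G:H|\leq m$, we argue in the same way with the roles of $(Y,K)$ and $(X,H)$ exchanged. In either case $X_+\cup Y_-$ meets at most $2a$ orbits of $N$. For each label, fix a pair $\{x_+,y_-\}$ with that label and with $x\in X$ and $y\in Y$. These choices depend only on $H$ and $K$.

Apply Lemma~\ref{lem:sample} to the action of $NG$ on the pairs $\{g_+,h_-\}$, with these representatives and $t=\lceil3L\rceil$. Multiplying $f_s$ on the right by an element of $G$ does not change the graph in that lemma, so we may take $f_1,\dots,f_t\in N$. Then $\PP(NG)$ is determined by the restrictions of $f_1,\dots,f_t$ to at most $2a$ specified orbits. The restriction of an element of $N$ to $(Hg)_+$ is the conjugate by $g$ of an element of $E_+$, and similarly for $(Kg)_-$ and $E_-$. So there are at most $2^{2b\cdot2a\cdot t}=2^{O(bL\sqrt{mL})}$ possibilities.
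\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:sparse}$]
The set $S$ is empty with probability $(1-p)^n\geq4^{-k}$, which gives the lower bound.

Let $\PP$ be a partition of $G$ with at most $7n/8$ cells. A cell of size $j$ contains at least $(j-1)/2$ disjoint pairs, so there are at least $n/16$ disjoint pairs each lying within a cell. Independently, $S$ contains exactly one element of each pair with probability $2p(1-p)\geq p$. Hence
\begin{equation}\label{eq:respect}
\Pr[S\text{ respects }\PP]\leq(1-p)^{n/16}\leq e^{-k/16}.
\end{equation}

Suppose that $S$ is typical and $\Aut^+(\HH(G,S))\neq G$, and take $N$ as in Proposition~\ref{prop:normal}. Then $S$ respects $\PP(NG)$. As $N$ is not semiregular, $NG>G$, and so $\kappa(NG)\leq3n/4$ by Proposition~\ref{prop:fix}. Apply Proposition~\ref{prop:count2} with $m=100k$ and $b=O(L^3\log L)$. Since $k\geq L^{10}$, the logarithm of the number of possibilities for $\PP(NG)$ is
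\[
O\big(L^9\log^3L+\sqrt k\,L^{9/2}\log L\big)=o(k).
\]
By~\eqref{eq:respect} and Lemma~\ref{lem:typical},
\[
\Pr\big[\Aut^+(\HH(G,S))\neq G\big]\leq e^{-\Omega(k)}+2^{o(k)}e^{-k/16}=e^{-\Omega(k)}.
\]
As $\Aut(\Cay(G,S))$ embeds in $\Aut^+(\HH(G,S))$, this proves the assertion on DRRs. By Lemma~\ref{lem:connected}, it also proves the upper bound for abelian $G$.

Finally, let $G$ be nonabelian, and suppose that $\Aut^+(\HH(G,S))=G\neq\Aut(\HH(G,S))$. By Lemma~\ref{lem:connected} and Proposition~\ref{prop:swap}, $S$ respects one of at most $2^{L^2+L}$ partitions, each with at most $7n/8$ cells. By~\eqref{eq:respect}, this has probability $e^{-\Omega(k)}$.
\end{proof}

\end{document}
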